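\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\title{\textbf{Positive Gaussoids from One Trinomial}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Boege, D'Al\`i, Kahle and Sturmfels proved that positive gaussoids correspond
to graphs, that all of them are realizable, and that their realization spaces
are open balls. Their proof imports theorems on M-matrices, totally positive
distributions and graphoids. We replace all three by one short induction:
read on signs, one of the trinomials that define a gaussoid is Warshall's
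recursion for paths. The only algebra needed is Laplace expansion. We also
shorten the proofs of their trinomial description of gaussoids and of their
classification of quadratic relations among minors.
\end{abstract}

\section{Introduction}

The conditional independences of a Gaussian random vector are recorded by the
vanishing of certain minors of its covariance matrix. Gaussoids, due to
Ln\v{e}ni\v{c}ka and Mat\'u\v{s}~\cite{LM}, are a combinatorial model for these
zero patterns. Boege, D'Al\`i, Kahle and Sturmfels~\cite{BDKS} added signs to
the model. They showed that there is one positive gaussoid for each graph
$([n],E)$, and that the covariance matrices realizing it form an open ball of
dimension $|E|+n$. This is \cite[Theorem~5.6]{BDKS}. The purpose of this note
is to give it a short proof from the definitions.

The original proof rests on three outside results. A theorem of Karlin and
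Rinott \cite[Theorem~2]{KR} gives the signs of the minors of an inverse
M-matrix. The faithfulness theorem of Fallat et al.\ \cite[Theorem~6.1]{F+}
for totally positive distributions tells which of these minors vanish. A
criterion of Sadeghi~\cite{Sad} shows that an abstract positive gaussoid comes
from a graph. For the last step one can also use Mat\'u\v{s}'s axioms for graph
separation \cite[Proposition~2]{Mat}; see \cite[\S 4]{BK}. We use none of these
results. A single induction, Lemma~\ref{lem:paths}, does all three jobs.

We keep the notation of~\cite{BDKS} and write unions by juxtaposition, so that
$ijK=\{i,j\}\cup K$. Let $\Sigma=(\sigma_{ij})$ be a real symmetric
$n\times n$-matrix. Its \emph{principal} and \emph{almost-principal} minors are
\[
 p_K=\det\Sigma_{K,K}
 \qquad\text{and}\qquad
 a_{ij|K}=a_{ji|K}=\det\Sigma_{iK,jK}.
\]
Here $K\subseteq[n]$, the indices $i\neq j$ lie outside $K$ and are listed
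first, and $K$ is ordered in the same way in rows and columns. We put
$p=p_\emptyset$ and $a_{ij}=a_{ij|\emptyset}$. The same letters serve as formal
symbols, and $\cA$ is the set of all symbols $a_{ij|K}$.
The \emph{edge trinomials} are
\begin{equation}\label{eq:edge}
 p_{IJkL}\,a_{ij|L}\;-\;p_{IJL}\,a_{ij|kL}\;-\;a_{ik|JL}\,a_{jk|IL},
\end{equation}
where $i,j,k$ are distinct, $L\subseteq[n]\setminus ijk$, $I\subseteq\{i\}$ and
$J\subseteq\{j\}$. For fixed sets $ijk$ and $L$ there are twelve of them,
as in \cite[Example~2.2]{BDKS}.

Section~\ref{s:axioms} derives the relations \eqref{eq:edge} from a cofactor
formula and matches them with the gaussoid axioms. Section~\ref{s:positive}
proves the main result, Theorem~\ref{thm:main}. It needs only the classical
Lemma~\ref{lem:minors} from what comes before. Section~\ref{s:quadrics} is
independent of Section~\ref{s:positive}. It applies the cofactor formula to the
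classification of quadrics in \cite[Theorem~6.5]{BDKS}.

\section{Cofactors and Axioms}\label{s:axioms}

For $i\notin K$, let $u=u^{i|K}\in\RR^n$ be the vector of cofactors of row $i$
in $\Sigma_{iK,iK}$, padded with zeros. Laplace expansion along that row gives
$(\Sigma u)_r=\det\Sigma_{rK,iK}$, a determinant with a repeated row when
$r\in K$. Thus
\begin{equation}\label{eq:cofactor}
 u_r=\begin{cases}
  p_K & \text{if } r=i,\\
  -a_{ir|K\setminus r} & \text{if } r\in K,\\
  0 & \text{otherwise,}
 \end{cases}
 \qquad\qquad
 (\Sigma u)_r=\begin{cases}
  p_{iK} & \text{if } r=i,\\
  0 & \text{if } r\in K,\\
  a_{ir|K} & \text{otherwise.}
 \end{cases}
\end{equation}
For two such vectors, $u^T\Sigma v=v^T\Sigma u$ is a quadratic relation among
minors. These relations are a form of Kim's restricted Grassmann--Pl\"ucker
relations~\cite{Kim}, and Kim noted that they include the edge trinomials.

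\begin{lemma}\label{lem:minors}
The edge trinomials vanish on the minors of $\Sigma$. If $\Sigma$ is
invertible, then
\begin{equation}\label{eq:cramer}
 a_{ij|[n]\setminus ij}\,=\,-\det\Sigma\cdot(\Sigma^{-1})_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Take $u=u^{i|JL}$ and $v=u^{j|IkL}$ in the identity
$\sum_r\bigl(v_r(\Sigma u)_r-u_r(\Sigma v)_r\bigr)=0$. By \eqref{eq:cofactor},
the summands with $r=j$, $r=i$ and $r=k$ are the three terms of
\eqref{eq:edge}, in this order, and all other summands are zero.
Equation \eqref{eq:cramer} is Cramer's rule.
\end{proof}

A \emph{gaussoid} is a set $\cG\subseteq\cA$ that obeys the following rules,
for $i,j,k,L$ as in \eqref{eq:edge}:
\begin{itemize}
\item[(G1)] if $a_{ij|L},\,a_{ik|jL}\in\cG$ then $a_{ij|kL},\,a_{ik|L}\in\cG$;
\item[(G2)] if $a_{ij|kL},\,a_{ik|jL}\in\cG$ then $a_{ij|L},\,a_{ik|L}\in\cG$;
\item[(G3)] if $a_{ij|L},\,a_{ik|L}\in\cG$ then $a_{ij|kL},\,a_{ik|jL}\in\cG$;
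\item[(G4)] if $a_{ij|L},\,a_{ij|kL}\in\cG$ then $a_{ik|L}\in\cG$ or $a_{jk|L}\in\cG$.
\end{itemize}
A set $\cG$ is \emph{compatible} with a trinomial if, whenever two terms
contain a symbol from $\cG$, so does the third. One direction of the next
theorem is proved in~\cite{BDKS} by listing the gaussoids for $n=3$. The
uniform formula \eqref{eq:edge} makes that list unnecessary. We read the axioms
on a cube, as Boege and Kahle do in~\cite{BK}.

\begin{theorem}[{\cite[Theorem~2.4]{BDKS}}]\label{thm:axioms}
The gaussoids are exactly the subsets of $\cA$ that are compatible with every
edge trinomial.
\end{theorem}

\begin{proof}
Fix the sets $ijk$ and $L$. View the six symbols involved as the facets of a
$3$-cube, with $a_{ij|L}$ opposite to $a_{ij|kL}$, and so on. Compatibility
with the twelve trinomials \eqref{eq:edge} amounts to two conditions:
\begin{itemize}
\item[(a)] if two adjacent facets lie in $\cG$, then so do their opposites;
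\item[(b)] if $a_{ij|L},\,a_{ij|kL}\in\cG$, then $a_{ik|JL}\in\cG$ or
 $a_{jk|IL}\in\cG$, for all $I$ and $J$.
\end{itemize}
Axioms (G1)--(G3) state (a) for the three kinds of adjacent pairs. If (a) holds
and $a_{ij|L}\in\cG$, then the conclusion of (b) does not depend on $I$ and
$J$. For $I=J=\emptyset$, condition (b) is (G4).
\end{proof}

\section{Positivity and Paths}\label{s:positive}

Given a map $\phi:\cA\to\{0,\pm1\}$, substitute $1$ for each $p_K$ and
$\phi(a)$ for each $a\in\cA$ in \eqref{eq:edge}. The map is an \emph{oriented
gaussoid} if, in every edge trinomial, the three signed terms either all
become $0$ or include both $+1$ and $-1$. It is a \emph{positive gaussoid} if
moreover its values lie in $\{0,1\}$.

For positive definite $\Sigma$, let $\phi_\Sigma$ send each symbol $a_{ij|K}$
to the sign of that minor. We say that $\Sigma$ \emph{realizes} $\phi_\Sigma$.
This map is an oriented gaussoid by Lemma~\ref{lem:minors}, because all $p_K$
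are positive, and real numbers with sum zero either all vanish or include both
signs.

For a simple graph $\Gamma=([n],E)$ we define
\[
 \phi_\Gamma(a_{ij|K})=\begin{cases}
 1&\text{if some path from $i$ to $j$ in $\Gamma$ avoids $K$,}\\
 0&\text{otherwise.}\end{cases}
\]
The zero set of $\phi_\Gamma$ is the set of separation statements that is
called $\cG_\Gamma$ in~\cite{BDKS}. We can now state the main result.

\begin{theorem}[{\cite[Theorem~5.6]{BDKS}}]\label{thm:main}
For every $n\geq1$, the map $\Gamma\mapsto\phi_\Gamma$ is a bijection from the
$2^{\binom n2}$ graphs on $[n]$ to the positive gaussoids on $[n]$. Each
$\phi_\Gamma$ is realizable, and the positive definite matrices that realize it
form a space homeomorphic to an open ball of dimension $|E|+n$.
\end{theorem}

We call the $a_{ij|[n]\setminus ij}$ the \emph{top symbols}. On these,
$\phi_\Gamma$ is the indicator function of $E$. The next lemma assumes neither
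that $\phi$ is positive nor that $\phi_\Gamma$ is an oriented gaussoid.

\begin{lemma}\label{lem:paths}
If an oriented gaussoid $\phi$ agrees with $\phi_\Gamma$ on the top symbols,
then $\phi=\phi_\Gamma$.
\end{lemma}

\begin{proof}
We show $\phi(a_{ij|L})=\phi_\Gamma(a_{ij|L})$ by downward induction on $|L|$.
If $a_{ij|L}$ is not a top symbol, choose $k\notin ijL$ and consider the edge
trinomial
\begin{equation}\label{eq:key}
 p_{ijkL}\,a_{ij|L}\;-\;p_{ijL}\,a_{ij|kL}\;-\;a_{ik|jL}\,a_{jk|iL}.
\end{equation}
By induction, its terms under $\phi$ are $\phi(a_{ij|L})$, $-s$ and $-t$, where
\[
 s=\phi_\Gamma(a_{ij|kL})\qquad\text{and}\qquad
 t=\phi_\Gamma(a_{ik|jL})\,\phi_\Gamma(a_{jk|iL}).
\]
Since $s,t\in\{0,1\}$, the definition of an oriented gaussoid forces
$\phi(a_{ij|L})=\max(s,t)$.

A path from $i$ to $j$ that avoids $L$ either avoids $k$, so that $s=1$, or
splits at $k$ into a path avoiding $jL$ and a path avoiding $iL$, so that
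$t=1$. Conversely, if $s=1$ or $t=1$, then there is a walk, and hence a path,
from $i$ to $j$ that avoids $L$. Thus $\phi_\Gamma(a_{ij|L})=\max(s,t)$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A positive gaussoid agrees on the top symbols with $\phi_\Gamma$ for exactly
one graph $\Gamma$. By Lemma~\ref{lem:paths}, it equals $\phi_\Gamma$.

Conversely, fix $\Gamma$. Let $\cC_\Gamma$ be the set of positive definite
matrices whose off-diagonal entries are negative on $E$ and zero elsewhere.
For positive definite $\Sigma$, Lemma~\ref{lem:paths} and \eqref{eq:cramer}
give
\[
 \phi_\Sigma=\phi_\Gamma
 \quad\Longleftrightarrow\quad
 \phi_\Sigma=\phi_\Gamma\text{ on the top symbols}
 \quad\Longleftrightarrow\quad
 \Sigma^{-1}\in\cC_\Gamma .
\]
The set $\cC_\Gamma$ is nonempty: subtract a small positive multiple of the
adjacency matrix of $\Gamma$ from the identity. Hence $\phi_\Gamma$ is
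realizable, and in particular it is a positive gaussoid. Moreover,
$\cC_\Gamma$ is convex and open in the $(|E|+n)$-dimensional space of symmetric
matrices supported on $E$ and the diagonal. So it is homeomorphic to an open
ball of that dimension, and matrix inversion maps it homeomorphically onto the
realization space of $\phi_\Gamma$.
\end{proof}

\begin{example}
Let $\Gamma$ be the path with edges $12$ and $23$. The top symbols
$a_{12|3},a_{13|2},a_{23|1}$ have signs $+,0,+$. The relation
$p_{123}a_{13}=p_{13}a_{13|2}+a_{12|3}a_{23|1}$ then makes $a_{13}$ positive,
and its last term records the path through $2$. For
\[
 \Sigma=\begin{pmatrix}3&2&1\\2&4&2\\1&2&3\end{pmatrix}
 =4\begin{pmatrix}2&-1&0\\-1&2&-1\\0&-1&2\end{pmatrix}^{-1}
\]
the relation reads $16\cdot1=8\cdot0+4\cdot4$. \hfill$\diamondsuit$
\end{example}

\begin{remark}
As in the proof in~\cite{BDKS}, a realization must have the prescribed signs
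as well as the prescribed zeros. Prescribing only the zeros would give the
disconnected set $\{\sigma_{12}\neq0\}$ for the complete graph on two vertices.
\end{remark}

The ingredients of Lemma~\ref{lem:paths} have a long history. Downward
induction on the conditioning set goes back to the characterization of graph
separation by Pearl and Paz~\cite{PP}. Splitting paths at a new vertex is
Warshall's algorithm~\cite{War}, whose link with Gauss--Jordan elimination is
explained by Lehmann~\cite{Leh}. Markham~\cite{Mar} proved that the
almost-principal minors of an inverse M-matrix are nonnegative, and Johnson and
Smith~\cite{JS} studied their vanishing. The saving here comes from running the
induction on the signs in \eqref{eq:key}. This treats zeros and signs together,
and it applies to matrices and to abstract gaussoids alike.

\section{Quadrics}\label{s:quadrics}

Let $W$ be the real vector space whose basis consists of the symbols $p_K$ and
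$a_{ij|K}$. Let $(J_n)_2\subset\mathrm{Sym}_2(W)$ be the space of quadrics that
vanish on the minors of every symmetric matrix. It is determined in
\cite[Theorem~6.5]{BDKS}. The long step there is to show that the listed
quadrics vanish. This is done for one family by cancelling and counting
permutations according to their cycles, and two further families are said to be
similar. Formula \eqref{eq:cofactor} handles all families at once. For the
converse we follow the plan of~\cite{BDKS}, but evaluate at graphs instead of
extracting coefficients.

Write $x_{\emptyset|K}=p_K$ and $x_{ij|K}=a_{ij|K}$. The letters $A,B$ denote
subsets of $[n]$ of size $0$ or $2$. Let $V_k=\RR^2$, with standard basis
$e_k,f_k$, be the defining representation of the $k$th factor of
$G=\mathrm{SL}_2(\RR)^n$. Identify $x_{A|K}$ with the tensor in
$W_A=\bigotimes_{k\notin A}V_k$ that has $f_k$ for $k\in K$ and $e_k$
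elsewhere. This makes $W=\bigoplus_A W_A$ the $G$-module used in~\cite{BDKS}.
The raising operator $r_k$ removes $k$ from $K$, and the lowering operator
$\ell_k$ inserts it. Each gives zero when this is impossible, and each acts on
products by the Leibniz rule.

For $A\cup B\subseteq M\subseteq[n]$ we define the \emph{bracket}
\[
 [A,B]\,=\,[A,B]_M\,=\sum_{K\sqcup K'=M\setminus AB}(-1)^{|K|}\,x_{A|K}\,x_{B|K'},
\]
where the sum is over ordered pairs $(K,K')$. Exchanging $K$ and $K'$ gives
\begin{equation}\label{eq:swap}
 [B,A]=(-1)^{|M\setminus AB|}\,[A,B].
\end{equation}
For $i\in M$ and $j\in M\setminus i$ we put
\[
 R_i=[\emptyset,\emptyset]+2\sum_{k\in M\setminus i}[ik,ik]
 \qquad\text{and}\qquad
 Q_{ij}=\sum_{k\in M\setminus ij}[ik,jk].
\]
Up to scalars, the four families below are those of~\cite{BDKS}, with their
images under $S_n$.

\begin{theorem}[{\cite[Theorem~6.5]{BDKS}}]\label{thm:quadrics}
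The space $(J_n)_2$ is a $G$-module. It is the direct sum of irreducible
modules with the following highest weight vectors, where $M$ runs over the
subsets of $[n]$ and $m=|M|$:
\begin{itemize}
\item[\rm(i)] $R_i=R_j=2(p\,p_{ij}-p_ip_j+a_{ij}^2)$, for $m=2$ and $M=ij$;
\item[\rm(ii)] $[\emptyset,ij]+Q_{ij}$, for $m\geq3$ odd and $i<j$ in $M$;
\item[\rm(iii)] $Q_{ij}$, for $m\geq4$ even and $i<j$ in $M$;
\item[\rm(iv)] $R_i$, for $m\geq4$ even and $i\in M$.
\end{itemize}
Consequently,
\[
 \dim(J_n)_2=3^{n-2}\binom n2+4\sum_{m=3}^n3^{n-m}\binom nm\binom m2
 +\sum_{k=2}^{\lfloor n/2\rfloor}2k\cdot3^{n-2k}\binom n{2k}.
\]
\end{theorem}

\begin{proof}
\emph{The quadrics vanish.} For $i,j\in M$, possibly equal, set
\[
 T_{ij}=\sum_{K\sqcup K'=M\setminus ij}(-1)^{|K|}\,(u^{i|K})^T\,\Sigma\,u^{j|K'}.
\]
Since $\Sigma$ is symmetric, $T_{ij}=(-1)^{|M\setminus ij|}\,T_{ji}$. By
\eqref{eq:cofactor},
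\[
 (u^{i|K})^T\,\Sigma\,u^{j|K'}
 \,=\,p_K\det\Sigma_{iK',jK'}-\sum_{k\in K}a_{ik|K\setminus k}\,a_{jk|K'}.
\]
For even $m$ this gives $2T_{ii}=R_i$, and $T_{ii}=-T_{ii}$ proves that (i) and
(iv) vanish. For $i\neq j$ it gives $T_{ij}=[\emptyset,ij]+Q_{ij}$. By
\eqref{eq:swap} we have $Q_{ji}=-(-1)^mQ_{ij}$, so
\[
 0=T_{ij}-(-1)^mT_{ji}=\bigl(1-(-1)^m\bigr)[\emptyset,ij]+2Q_{ij}.
\]
Hence (ii) and (iii) vanish.

\smallskip
\emph{Reduction to brackets.} On minors, $r_k$ acts as
$\partial/\partial\sigma_{kk}$, so it preserves $(J_n)_2$. By Jacobi's formula
for complementary minors, inverting $\Sigma$ acts on minors, up to the common
factor $1/\det\Sigma$, as the involution
\[
 \delta:\quad p_K\mapsto p_{[n]\setminus K},\qquad
 a_{ij|K}\mapsto-a_{ij|[n]\setminus ijK}.
\]
Thus $\delta$ and $\ell_k=\delta r_k\delta$ also preserve $(J_n)_2$. The $r_k$
and $\ell_k$ generate the Lie algebra of the connected group $G$, so $(J_n)_2$
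is a $G$-module.

The highest weight vectors of $V_k\otimes V_k$ are $e_k\otimes e_k$ and
$e_k\otimes f_k-f_k\otimes e_k$. Those of $W_A\otimes W_B$ arise by choosing
one of the two for each $k\notin AB$, and taking $e_k$ for $k\in A\triangle B$.
If the second is chosen exactly for $k\in M\setminus AB$, then the image in
$\mathrm{Sym}_2(W)$ is $[A,B]_M$. Its weight is $2$ outside $M$, $1$ on
$D=A\triangle B$, and $0$ elsewhere. By complete reducibility, every highest
weight vector in $\mathrm{Sym}_2(W)$ is therefore a combination of brackets
with the same $M$ and $D$. The only zero brackets are the $[A,A]$ with $m$ odd,
and brackets of different unordered pairs $\{A,B\}$ share no monomial.

\smallskip
\emph{The list is complete.} Let $q\in(J_n)_2$ be such a combination. We may
assume $M=[m]$, and that $D$ is $1234$, $12$ or $\emptyset$. We evaluate $q$ at
adjacency matrices of graphs on $M$. Their block structure gives two rules.
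First, $[A,B]=0$ if $A$ or $B$ meets two components. Second, if an edge $kl$ is
a component disjoint from $AB$, then
\[
 [A,B]_M=[\emptyset,\emptyset]_{kl}\,[A,B]_{M\setminus kl}=-2\,[A,B]_{M\setminus kl}.
\]
In each graph below, the vertices that are not named carry a perfect matching.
\begin{itemize}
\item $D=1234$. Here $q=c[12,34]+c'[13,24]+c''[14,23]$. Take the edge $12$ and
the path $(3,4)$ or $(3,5,4)$, according to the parity of $m$. The last two
brackets vanish, and the first is $\pm1$ times a power of $2$. So $c=0$, and by
symmetry $q=0$.

\item $D=12$. Here $q=c[\emptyset,12]+\sum_{k=3}^m d_k[1k,2k]$. For odd $m$, the
path $(1,k,2)$ gives $d_k-c=0$. For even $m$, the paths $(1,2)$ and $(1,k,l,2)$
give $c=0$ and $c-d_k+d_l=0$. So $q$ is a multiple of (ii) or (iii), and $q=0$
if $m=2$.

\item $D=\emptyset$. We may assume that $m$ is even. Here
$q=c[\emptyset,\emptyset]+2\sum_{i<j}d_{ij}[ij,ij]$, and we set
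$d_{ji}=d_{ij}$. Each perfect matching $\mu$ gives $c=\sum_{ij\in\mu}d_{ij}$.
So $q=0$ if $m=0$, and $q$ is a multiple of (i) if $m=2$. For $m\geq4$,
comparing two matchings gives $d_{1j}+d_{kl}=d_{1k}+d_{jl}$ for distinct
$j,k,l>1$. Hence the $m$ numbers $d_{12},\ldots,d_{1m},d_{23}$ determine $q$.
The $m$ quadrics (iv) are linearly independent, because $\sum_i t_iR_i$ has
$d_{ij}=t_i+t_j$. So they form a basis of the space of all such $q$.
\end{itemize}
The irreducible module attached to $M$ and $D$ has dimension $2^{|D|}3^{n-m}$.
Summing over (i)--(iv) gives the stated formula.
\end{proof}

\end{document}
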